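\documentclass{amsart}

\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\SSS}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqn}{\mathbb{F}_{q^n}}
\newcommand{\Fqd}{\mathbb{F}_{q^d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Cyclic Semifields inside a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lavrauw and Sheekey \cite{LS} proved that the semifields which Petit obtained
from skew polynomial rings are, up to isotopy, the cyclic semifields of Jha
and Johnson. They also bounded the number of isotopism classes by a number of
orbits of irreducible polynomials. We give a short, self-contained proof of
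these results. One averaging sum identifies every irreducible semilinear
transformation with the restriction of a field automorphism to a subspace of a
fixed finite field, and one dimension count determines that subspace. No
structure theory of skew polynomial rings or of simple algebras is needed.
\end{abstract}
\maketitle

\section{INTRODUCTION}

A finite \emph{semifield} satisfies the axioms of a finite division ring, with
the possible exception of the associative law for multiplication. This paper
concerns a family of semifields which was found twice. In 1966, Petit
\cite{Petit} attached a semifield $\SSS_f$ to each irreducible element $f$ of
one of the skew polynomial rings of Ore \cite{Ore}. In 1989, Jha and Johnson
\cite{JJ} attached a \emph{cyclic semifield} $\SSS_T$ to each irreducible
semilinear transformation $T$. Lavrauw and Sheekey \cite{LS} showed that the
two families agree.

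Throughout, $K=\Fqn$, the automorphism $\sigma$ is any generator of
$\Gal(K/\Fq)$, and $R=K[t;\sigma]$.

\begin{theorem}[\cite{LS}]\label{thm:same}
Up to isotopy, the semifields $\SSS_f$, with $f$ irreducible of degree $d$ in
$R$, are the same as the cyclic semifields $\SSS_T$, with $T$ an irreducible
$\sigma$-semilinear transformation of $K^d$.
\end{theorem}

Let $A(q,n,d)$ be the number of isotopism classes in this family. Kantor and
Liebler \cite{KL} proved that $A(q,n,d)\leq q^d-1$. Work of Dempwolff
\cite{Dempwolff} lowers this to the size of the set $I(q,d)$ of monic
irreducible polynomials of degree $d$ in $\Fq[y]$. The group
$G=\Fq^\times\rtimes\Aut(\Fq)$ acts on that set by
\[
h^{(\lambda,\rho)}(y)=\lambda^{-d}h^{\rho}(\lambda y),
\]
where $h^\rho$ is obtained by applying $\rho$ to the coefficients of $h$.
Write $M(q,d)$ for the number of orbits. The main bound of \cite{LS} is the
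following.

\begin{theorem}[\cite{LS}]\label{thm:bound}
For all $q$, $n$, $d$ and $\sigma$, we have $A(q,n,d)\leq M(q,d)$.
\end{theorem}

For $n>2$ and $d>1$ the bound is now known to be attained; see Santonastaso
and Zhou \cite{SZ} and Pumpl\"un \cite{Pumpluen}.

The difficulty in Theorem~\ref{thm:bound} is to show that the minimal
polynomial $h$ of $T^n$ has degree exactly $d$, and that it determines $T$ up
to conjugacy. We obtain both facts at once. We extend $\sigma$ to a larger
finite field $E$, and map $K^d$ injectively into the kernel $W_h$ of
$h(\sigma^n)$ on $E$, in such a way that $T$ becomes $\sigma$. Then
\[
d\leq \dim_K W_h\leq \deg h\leq d,
\]
so $\deg h=d$ and the image is the whole of $W_h$, a space which depends only
on $h$. The tools are Dedekind's lemma on the independence of automorphisms
and the Cayley--Hamilton theorem.

This argument, given in Section~\ref{sect:model}, is the contribution of the
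paper. The steps in Sections~\ref{sect:cyclic} and~\ref{sect:isotopisms} are
those of \cite{LS}, put in terms of semilinear transformations and proved in
full. The spaces $W_h$ are familiar when $\sigma$ is the Frobenius map
$x\mapsto x^q$. Section~\ref{sect:compare} discusses this and the other
earlier proofs.

\section{Finite semifields}

A \emph{presemifield} is a nontrivial finite abelian group with a biadditive
product that has no zero divisors. It is a \emph{semifield} if the product has
an identity. Presemifields $(\SSS,\circ)$ and $(\SSS',\star)$ are
\emph{isotopic} if there are additive bijections $P,Q,H:\SSS\to\SSS'$ such
that $P(x)\star Q(z)=H(x\circ z)$ for all $x,z$. Every presemifield is
isotopic to a semifield, and as usual we do not distinguish the two notions
when speaking of isotopism classes.

The \emph{spread set} of $\SSS$ is the set of left multiplications
$L_x:z\mapsto x\circ z$. The map $x\mapsto L_x$ is additive and injective. We
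need only one standard isotopism criterion.

\begin{lemma}\label{lem:spread}
If an additive bijection $\psi:\SSS\to\SSS'$ conjugates the spread set of
$\SSS$ onto that of $\SSS'$, then $\SSS$ and $\SSS'$ are isotopic.
\end{lemma}

\begin{proof}
The equation $\psi L_x\psi^{-1}=L'_{P(x)}$ defines an additive bijection $P$,
and it says that $P(x)\star\psi(z)=\psi(x\circ z)$.
\end{proof}

\section{Skew polynomial rings and cyclic semifields}\label{sect:cyclic}

The ring $R$ consists of the polynomials $\sum a_it^i$ over $K$, multiplied by
the rule $t\alpha=\sigma(\alpha)t$ for $\alpha\in K$. Degrees add under
multiplication, and right division with remainder is possible, so every left
ideal has the form $Rg$. A polynomial of positive degree is \emph{irreducible}
if it is not a product of two polynomials of smaller degree.

\begin{definition}
For $f\in R$ irreducible of degree $d$, let $\SSS_f$ be the set of polynomials
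of degree less than $d$, where $a\circ b$ is the remainder of $ab$ on right
division by $f$.
\end{definition}

Let $V$ be a $d$-dimensional vector space over $K$. An additive map $T:V\to V$
is \emph{$\sigma$-semilinear} if $T(\alpha v)=\sigma(\alpha)T(v)$ for all
$\alpha\in K$ and $v\in V$. Then $V$ is a left $R$-module, on which
$a=\sum a_it^i$ acts as $a(T)=\sum a_iT^i$. The submodules are the
$T$-invariant $K$-subspaces, and $T$ is \emph{irreducible} if the only ones
are $0$ and $V$. In that case $v,Tv,\dots,T^{d-1}v$ is a basis for each
$v\neq0$, because the terms before the first linear dependence span an
invariant subspace. The following product therefore has no zero divisors.

\begin{definition}
For $T$ irreducible and a basis $e_0,\dots,e_{d-1}$ of $V$, let $\SSS_T$ be
$V$ with the product $(\sum a_ie_i)\circ v=\sum a_iT^iv$.
\end{definition}

Whichever basis is used, the spread set of $\SSS_T$ is
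\[
\CC(T)=K+KT+\dots+KT^{d-1}.
\]
Call $T$ and $T'$ \emph{conjugate} if $T'=\psi T\psi^{-1}$ for a $K$-linear
bijection $\psi$. Then $\CC(T')=\psi\,\CC(T)\psi^{-1}$, so $\SSS_T$ and
$\SSS_{T'}$ are isotopic by Lemma~\ref{lem:spread}, as was observed in
\cite{KL}.

If $d=1$, both constructions give only the field $K$ up to isotopy, and both
theorems are trivial. From now on let $d\geq2$. An irreducible $T$ is then
nonzero, so its kernel, being invariant, is zero. Thus $T$ is invertible.

\begin{proof}[Proof of Theorem~\ref{thm:same}]
For $f\in R$ of degree $d$, let $T_f$ be left multiplication by $t$ on the
$d$-dimensional space $R/Rf$. Its invariant subspaces are the spaces $Rg/Rf$,
of dimension $d-\deg g$, where $g$ is a right divisor of $f$. So $T_f$ is
irreducible exactly when $f$ is. In that case $a(T_f)(b+Rf)=ab+Rf$ shows that
$\SSS_f=\SSS_{T_f}$ for the basis $1,t,\dots,t^{d-1}$.

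Conversely, let $T$ be irreducible and take $v\neq0$ in $V$. The module
homomorphism $R\to V$, $a\mapsto a(T)v$, is onto, so its kernel is $Rf$ for
some $f$ of degree $d$. The induced bijection $R/Rf\to V$ conjugates $T_f$ to
$T$. Hence $f$ is irreducible, and $\SSS_T$ is isotopic to $\SSS_f$.
\end{proof}

\section{Semilinear transformations as field automorphisms}\label{sect:model}

Put $m=|\GL(d,K)|$ and $N=nm$, and let $E=\FF_{q^N}$, so that $\dim_KE=m$.
For every irreducible $T$ the map $T^n$ is $K$-linear and invertible, and
therefore $T^N=1$.

Fix an extension of $\sigma$ to a generator of $\Gal(E/\Fq)$, and call it
$\sigma$ again. Such an extension exists: if $\sigma$ is $x\mapsto x^{q^s}$ on
$K$, with $\gcd(s,n)=1$, and $k$ is the product of the primes which divide $m$
but not $s$, then $s+nk$ is prime to $N$. Write $\tau=\sigma^n$. This is a
$K$-linear map of $E$ of order $m$. For $h\in K[y]$ put
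\[
W_h=\{x\in E ~|~ h(\tau)x=0\}.
\]

Recall \emph{Dedekind's lemma}: distinct automorphisms of a field $E$ are
linearly independent over $E$, as maps from $E$ to $E$
\cite[Chapter~VI, \S4]{Lang}.

\begin{lemma}\label{lem:kernel}
If $h\in K[y]$ is nonzero, then $\dim_KW_h\leq\deg h$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $\tau$ on the image of
$h(\tau)$. It has degree $m-\dim_KW_h$, and $\chi(\tau)h(\tau)=0$ by the
Cayley--Hamilton theorem. By Dedekind's lemma $1,\tau,\dots,\tau^{m-1}$ are
linearly independent, so $\deg\chi+\deg h\geq m$.
\end{proof}

Let $h_T\in K[y]$ denote the minimal polynomial of the $K$-linear map $T^n$.

\begin{theorem}\label{thm:model}
Let $T$ be an irreducible $\sigma$-semilinear transformation of a
$d$-dimensional space $V$, and let $h=h_T$. Then $h\in I(q,d)$, and $T$ is
conjugate to the restriction of $\sigma$ to $W_h$.
\end{theorem}

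\begin{proof}
(1) \emph{The polynomial $h$ lies in $\Fq[y]$ and is irreducible there.} We
have $h^\sigma(T^n)=T\,h(T^n)\,T^{-1}=0$, so $h^\sigma=h$. Suppose that
$h=h_1h_2$, with $h_1,h_2\in\Fq[y]$ of smaller degree. Then $h_1(T^n)$
commutes with $T$, so its kernel is invariant. This kernel is not $V$, and it
contains the nonzero image of $h_2(T^n)$, contrary to the irreducibility of
$T$.

(2) \emph{There is a $K$-linear injection $\Phi:V\to E$ with
$\Phi T=\sigma\Phi$.} Take a $K$-linear map $\ell:V\to K$ and a vector $v_0$
with $\ell(v_0)\neq0$. For $c\in E$ define
\[
\Phi(v)=\sum_{i=0}^{N-1}\sigma^{-i}\bigl(c\,\ell(T^iv)\bigr).
\]
Each term is $K$-linear in $v$, since
$\ell(T^i(\alpha v))=\sigma^i(\alpha)\ell(T^iv)$. As $T^N=1$ and $\sigma^N=1$,
shifting the index gives $\Phi(Tv)=\sigma(\Phi(v))$. As a function of $c$, the
value $\Phi(v_0)$ is a linear combination of the distinct automorphisms
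$\sigma^{-i}$, in which the identity has coefficient $\ell(v_0)\neq0$. By
Dedekind's lemma we may choose $c$ with $\Phi(v_0)\neq0$. The kernel of $\Phi$
is then a proper $T$-invariant subspace, so it is zero.

(3) \emph{We have $\Phi(V)=W_h$ and $\deg h=d$.} From
$h(\tau)\Phi=\Phi\,h(T^n)=0$ we get $\Phi(V)\subseteq W_h$. By
Lemma~\ref{lem:kernel} and the Cayley--Hamilton theorem,
\[
d=\dim_K\Phi(V)\leq\dim_KW_h\leq\deg h\leq d,
\]
so equality holds throughout.
\end{proof}

Since $E$ and $\sigma$ were fixed independently of $T$, irreducible
transformations with the same polynomial $h_T$ are conjugate. This is
Dempwolff's conjugacy criterion \cite{Dempwolff}.

\medskip
\textbf{Example:} Let $q=n=d=2$, and let $\sigma$ be squaring. The only
possibility for $h$ is $y^2+y+1$. Then $W_h$ is the set of roots of
$x^{16}+x^4+x$, the kernel of the trace from $\FF_{64}$ to $\FF_4$. So the
spread set is conjugate to the set of maps $x\mapsto a_0x+a_1x^2$ on this
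kernel, where $a_0,a_1\in\FF_4$.

\section{Isotopisms between cyclic semifields}\label{sect:isotopisms}

\begin{theorem}\label{thm:orbit}
Let $T$ and $T'$ be irreducible $\sigma$-semilinear transformations of $K^d$.
If $h_T$ and $h_{T'}$ lie in the same $G$-orbit, then $\SSS_T$ and $\SSS_{T'}$
are isotopic.
\end{theorem}

\begin{proof}
Let $h=h_T$ and $h_{T'}=h^{(\lambda,\rho)}$. Extend $\rho$ to an automorphism
of $K$, which necessarily commutes with $\sigma$, and let it act on $K^d$
coordinatewise. The norm from $K$ to $\Fq$ is surjective, so some
$\alpha\in K^\times$ has norm $\lambda^{-1}$. The transformation
$U=\alpha\,\rho T\rho^{-1}$ is $\sigma$-semilinear and irreducible, and
\[
U^i=\alpha\,\sigma(\alpha)\cdots\sigma^{i-1}(\alpha)\;\rho T^i\rho^{-1}.
\]
It follows that $\CC(U)=\rho\,\CC(T)\rho^{-1}$, so $\SSS_U$ is isotopic to
$\SSS_T$ by Lemma~\ref{lem:spread}. It also follows that
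$U^n=\lambda^{-1}\rho T^n\rho^{-1}$, whose minimal polynomial is
$\lambda^{-d}h^\rho(\lambda y)=h_{T'}$. By Theorem~\ref{thm:model}, $U$ is
conjugate to $T'$. Hence $\SSS_U$ is isotopic to $\SSS_{T'}$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Each $\SSS_f$ equals $\SSS_T$ for $T=T_f$. By Theorem~\ref{thm:model} the
polynomial $h_T$ belongs to $I(q,d)$, and by Theorem~\ref{thm:orbit} its
$G$-orbit determines the isotopism class of $\SSS_T$.
\end{proof}

\begin{remark}
For $p\in\Fq[y]$ the element $p(t^n)$ is central in $R$, so $p(T_f^n)=0$ if
and only if $p(t^n)\in Rf$. Thus $h_{T_f}(t^n)$ is the \emph{minimal central
left multiple} of $f$, and Theorem~\ref{thm:orbit} is the isotopism criterion
of \cite{LS}.
\end{remark}

\section{New and existing proofs of the bound}\label{sect:compare}

In \cite{LS}, the work of Section~\ref{sect:model} is done by an isomorphism
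$R/Rh(t^n)\simeq M_n(\Fqd)$, together with results of Giesbrecht
\cite{Giesbrecht}. The isomorphism rests on the description of the two-sided
ideals of $R$, the centre of the quotient, and Wedderburn's theorems on simple
algebras and on finite division rings. One then shows that irreducible
divisors of $h(t^n)$ give matrices of rank $n-1$, and converts an equivalence
of matrices into a similarity of skew polynomials. Pumpl\"un \cite{Pumpluen}
extends this route to arbitrary cyclic field extensions, and the same
isomorphism underlies \cite{SZ}. Caruso and Le Borgne \cite{CLB} derive the
similarity criterion from the theory of Azumaya algebras and Morita
equivalence. Qi and Taylor \cite{QT} classify invertible semilinear maps over
general fields by means of Schur indices and norm equations. Several of these
methods give more than is needed for the bound, and the proof above uses none
of them.

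The closest earlier work concerns the roots of linearized polynomials, an idea
which goes back to Ore \cite{OreSpecial}. When $\sigma$ is $x\mapsto x^q$, the
right divisors of $f$ correspond to invariant subspaces of a root space, and
this yields the irreducibility of $h$; see \cite[\S9.4.1]{WZ} for a recent
account. For the same $\sigma$, Micheli and Papikian \cite{MP} realize cyclic
semifields on the torsion of a Drinfeld module, which is the space $W_h$. In
that case Lemma~\ref{lem:kernel} is just a count of roots; in general it is a
well-known fact, which also follows from the normal basis theorem. Maps such
as $\Phi$ are the objects of Katz's correspondence between semilinear maps and
Galois representations, which is applied to skew polynomials in \cite{CLB}.
The sum defining $\Phi$ is the classical one from the proof of Hilbert's
Theorem~90 \cite[Chapter~VI, \S6]{Lang}.

The simplification lies in how little of this theory is required. We need no
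correspondence of subspaces or of categories, only one nonzero map $\Phi$ and
an upper bound for $\dim_KW_h$. Together these give the degree of $h$ and the
conjugacy class of $T$, by the same argument for every generator $\sigma$.

\end{document}
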